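\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Interior nodal sets for the $p$-Laplacian]{Interior nodal sets for the low eigenfunctions of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ray}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
For every $1<p<\infty$ and every $N\geq2$ we give a smooth bounded domain in $\R^N$ on which the nodal set of every second Dirichlet eigenfunction of the $p$-Laplacian stays away from the boundary. Payne's nodal conjecture therefore fails for all $p$. One domain can be made to serve for the second to the $k$th eigenvalue at once, and for $N\geq3$ it can be chosen diffeomorphic to a ball. The proof rests on two-sided estimates for the amount of a solution which passes through a perforated sphere.
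\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $N\geq2$ and $1<p<\infty$. On a bounded domain $\Omega\subset\R^N$ we study the problem
\begin{equation}
\label{eq:main}
\begin{aligned}
-\Delta_pu&=\lambda|u|^{p-2}u\quad&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. With $\Ray(u)=\int|\nabla u|^p/\int|u|^p$, its variational eigenvalues are
\[
\lambda_j(\Omega)=\inf_{\mathcal S}\max_{u\in\mathcal S}\Ray(u),\qquad j\geq1.
\]
Here $\mathcal S$ runs over the compact symmetric subsets of $\{u\in W_0^{1,p}(\Omega):\|u\|_p=1\}$ of Krasnosel'ski\u{\i} genus at least $j$. The number $\lambda_2$ is the smallest eigenvalue above $\lambda_1$ \cite{AT}, and its eigenfunctions have exactly two nodal domains, that is, components of $\{u\neq0\}$ \cite{CFG}. One says that such an eigenfunction has Payne's property if
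\begin{equation}
\label{eq:payne}
\overline{\{x\in\Omega:u(x)=0\}}\cap\partial\Omega\neq\emptyset.
\end{equation}

For $p=2$ and $N=2$, Payne \cite{Payne} conjectured that \eqref{eq:payne} always holds, and this is true on convex planar domains \cite{Alessandrini,Melas}. The first counterexample, a disc with many slits, is due to M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. Fournais \cite{Fournais} treated all dimensions, and Kennedy \cite{Kennedy} obtained contractible examples for $N\geq3$. In the plane the number of holes has since been reduced to six \cite{DGH} and then to one \cite{FL}.

The nonlinear problem is less well understood. Bobkov and Kolonitskii \cite{BK} proved \eqref{eq:payne} for all $p$ on a class of Steiner symmetric domains. The counterexamples that we know of in the literature concern the Laplacian, or semilinear equations close to the linear one \cite{GT}. Their proofs draw on tools such as superposition, eigenprojections, and the symmetry that a simple eigenvalue passes to its eigenfunction, and these are unavailable when $p\neq2$. We show that the conjecture nevertheless fails for every $p$, and not only for the second eigenvalue.

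\begin{theorem}
\label{th:main}
Let $N\geq2$, $1<p<\infty$ and $k\geq2$. There is a bounded, connected, open set $\Omega\subset\R^N$ with $C^\infty$ boundary such that $\lambda_1(\Omega)<\dots<\lambda_k(\Omega)$ and the following holds. If $u$ is any eigenfunction for $\lambda_j(\Omega)$, $2\leq j\leq k$, then $u$ has exactly $j$ nodal domains and, after a change of sign if necessary,
\[
\{x\in\Omega:u(x)\leq0\}\ \text{is a compact subset of }\Omega.
\]
If $N\geq3$, then $\Omega$ can be chosen diffeomorphic to a ball.
\end{theorem}

\begin{remark}
(i) It is not known in general whether \eqref{eq:main} has eigenvalues besides the variational ones. This does not affect us: the proof shows that \eqref{eq:payne} fails for every eigenfunction whose eigenvalue is at most $\lambda_k(\Omega)$.

(ii) The idea of enclosing a ball in a finely perforated wall comes from \cite{HHN,Fournais}. The idea of simplifying the topology by removing thin fingers comes from \cite{Kennedy}. For $p>N-1$ such fingers have non-negligible capacity, and they need a separate estimate.

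(iii) Our planar domains have many holes. We make no claim about simply connected planar domains or about convex domains.
\end{remark}

Our domain consists of $k$ balls, each bounded by a sieve of mesh $h$, inside a thin connected chamber. A low eigenfunction is of order $1$ in one ball. It reaches the chamber with size $h$ and the other balls with size $h^2$, while any part of the opposite sign comes back to the sieves only with size $h^3$. The upper bounds in this picture follow from the next result, which involves no eigenvalue problem and no boundary condition away from the sieve.

\begin{theorem}
\label{th:sieve}
Let $S$ be the sphere of centre $z$ and radius $R\in[\frac12,1]$, and put $t(x)=|x-z|-R$. Let $\Lambda>0$, $0<\delta\leq\frac14$ and $0<h<\delta/200$, and let $X\subset S$ be such that each point of $S$ is within $20h$ of $X$. Suppose that $w\geq0$ is a continuous $W^{1,p}$ function on the shell $\{|t|\leq\delta\}$ which satisfies $-\Delta_pw\leq\Lambda w^{p-1}$ weakly and vanishes on $B(x,h/2)$ for all $x\in X$. Then
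\[
w\leq C(|t|+h)\sup_{\{|t|\leq\delta\}}w\qquad\text{on }\{|t|\leq\delta\},
\]
where $C$ depends only on $N$, $p$, $\Lambda$ and $\delta$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts about \eqref{eq:main} that we need. In Section~\ref{sec:domain} we construct the domains and deduce Theorem~\ref{th:main} from a positivity statement, Theorem~\ref{th:key}. Section~\ref{sec:sieve} contains the proof of Theorem~\ref{th:sieve}, and Section~\ref{sec:key} that of Theorem~\ref{th:key}.

\section{Basic facts about the eigenfunctions}
\label{sec:prelim}

We write $B(x,r)$ for an open ball, $|U|$ for Lebesgue measure, and $u^\pm=\max(\pm u,0)$. Functions in $W_0^{1,p}(\Omega)$ are extended by zero. Fix $\Lambda>0$. By a \emph{subsolution} we mean a continuous, nonnegative $W^{1,p}$ function $w$ with $-\Delta_pw\leq\Lambda w^{p-1}$ weakly. The following facts are standard.

\begin{itemize}
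\item[(F1)] Let $U$ be a bounded domain. The minimum $\lambda_1(U)$ of $\Ray$ on $W_0^{1,p}(U)$ is attained only at the multiples of one positive function \cite{Lindqvist}, and $\lambda_1(U)\geq c(N,p)|U|^{-p/N}$. If $-\Delta_pu=\lambda u^{p-1}$ has a positive solution in $U$, with no condition on $\partial U$, then $\lambda\leq\lambda_1(U)$ \cite{AH}.

\item[(F2)] A uniformly bounded family of local solutions of the equation in \eqref{eq:main}, with $0\leq\lambda\leq\Lambda$, is precompact in $C^1_{\rm loc}$ \cite{Tolksdorf}. If $\Omega$ is smooth and $u$ is an eigenfunction with $\lambda\leq\Lambda$, then $u^+$, $u^-$ and $|u|$ are subsolutions in all of $\R^N$, and $\|u\|_\infty\leq C(N,p,\Lambda)\|u\|_p$. The restriction of $u$ to a nodal domain $D$ lies in $W_0^{1,p}(D)$ and has quotient $\Ray=\lambda$.

\item[(F3)] Let $v\geq0$ and $|V|\leq V_0r^{-p}$ in $B(x,4r)$. If $-\Delta_pv\geq Vv^{p-1}$, then
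\[
\Bigl(\frac1{|B(x,r)|}\int_{B(x,r)}v^s\Bigr)^{1/s}\leq C\inf_{B(x,r)}v
\]
for some $s>0$. If $-\Delta_pv=Vv^{p-1}$, then $\sup_{B(x,r)}v\leq C\inf_{B(x,r)}v$. The constants depend only on $N$, $p$ and $V_0$ \cite{Trudinger}. In particular, a nonnegative solution on a connected set is positive or identically zero.

\item[(F4)] The weak comparison principle holds for $-\Delta_p$ and for $v\mapsto-\Delta_pv+\Lambda|v|^{p-2}v$.
\end{itemize}

We use (F4) in the following form. Suppose that $v>0$ and $-\Delta_pv+\Lambda v^{p-1}\geq0$ in a bounded open set. Call a $C^2$ function $\psi$ a \emph{barrier} if $\nabla\psi\neq0$ and $\Delta_p\psi\geq\Lambda\psi^{p-1}$ wherever $\psi>0$. If $a>0$ and $a\psi\leq v$ on the boundary, then $a\psi\leq v$ inside. On an annulus $r_1\leq r\leq r_2$, where $r$ is the distance to the centre, the functions
\begin{equation}
\label{eq:hopf}
e^{-\mu r}-e^{-\mu r_2}\qquad\text{and}\qquad e^{\mu r}-e^{\mu r_1}
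\end{equation}
are barriers once $\mu$ is large in terms of $N$, $p$, $\Lambda$ and a lower bound for $r_1$.

For a ball $B$ with first eigenfunction $\varphi>0$, set
\[
\lambda^*(B)=\inf\Bigl\{\Ray(w):0\neq w\in W_0^{1,p}(B),\ \int_Bw\varphi=0\Bigr\}.
\]
The infimum is attained, so $\lambda^*(B)>\lambda_1(B)$ by (F1).

\begin{lemma}
\label{lem:star}
If $w_1,w_2\in W_0^{1,p}(B)$ are nonzero, $w_1w_2=0$ and $\Ray(w_1),\Ray(w_2)\leq\lambda$, then $\lambda\geq\lambda^*(B)$. The only eigenvalue of $B$ below $\lambda^*(B)$ is $\lambda_1(B)$.
\end{lemma}

\begin{proof}
We have $\Ray\leq\lambda$ on the span of $w_1$ and $w_2$, and this span contains a nonzero function orthogonal to $\varphi$. If an eigenfunction $u$ changes sign, we apply this to $u^\pm$. If it does not, its eigenvalue is $\lambda_1(B)$ by (F3) and (F1).
\end{proof}

\begin{lemma}
\label{lem:small}
There is $v_0=v_0(N,p,\Lambda)>0$ with the following properties.
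\begin{itemize}
\item[(i)] If $w$ is a subsolution in $\R^N$, $U$ is bounded and open, and $|U\cap\{w>0\}|\leq v_0$, then $\sup_Uw\leq2\max_{\partial U}w$.
\item[(ii)] If $|U|\leq v_0$, then $\lambda_1(U)>\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is contained in (F1). For (i), let $m=\sup_Uw$ and $b=\max_{\partial U}w$. For $s>b$ put $E_s=U\cap\{w>s\}$ and $I(s)=\int_{E_s}(w-s)$. Testing with $(w-s)^+$ on $U$ gives $\int_{E_s}|\nabla w|^p\leq\Lambda m^{p-1}I(s)$. By the Sobolev and H\"older inequalities,
\[
I(s)\leq C|E_s|^{\frac1N+\frac{p-1}p}\|\nabla w\|_{L^p(E_s)}.
\]
Hence $I(s)\leq Cm|E_s|^{1+\gamma}$, where $\gamma=p/(N(p-1))$. Since $I'(s)=-|E_s|$ almost everywhere, integration gives $m-b\leq Cm\,v_0^\gamma$. It remains to choose $v_0$ with $Cv_0^\gamma\leq\frac12$.
\end{proof}

\section{The domains and the proof of Theorem~\ref{th:main}}
\label{sec:domain}

Let $\mathbb B$ be the unit ball. Choose radii $1=R_1>\dots>R_k>\frac12$ so close to $1$ that the numbers $\ell_i=R_i^{-p}\lambda_1(\mathbb B)$ lie below $\lambda^*(\mathbb B)$, and fix $\Lambda$ with
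\[
\ell_1<\dots<\ell_k<\Lambda<\lambda^*(\mathbb B).
\]
Choose $\eta>0$ so that the intervals $[\ell_i-\eta,\ell_i+\eta]$ are disjoint and lie below $\Lambda$. Put
\[
z_i=3ie_1,\qquad B_i=B(z_i,R_i),\qquad S_i=\partial B_i,\qquad t_i(x)=|x-z_i|-R_i.
\]
Then $\lambda_1(B_i)=\ell_i$ and $\lambda^*(B_i)>\Lambda$. Let $\varphi_i$ be the positive first eigenfunction of $B_i$ with $\|\varphi_i\|_p=1$.

Let $G$ be a smooth, thin neighbourhood of the union of the balls $\overline{B_i}$ and the segment $[z_1,z_k]$, diffeomorphic to a ball. We take it so thin that the connected open set
\[
A=G\setminus\bigcup_i\overline{B_i}\qquad\text{satisfies}\qquad|A|<v_0/2,
\]
with $v_0$ from Lemma~\ref{lem:small}. We call $z_i\pm R_ie_N$ the poles of $S_i$. If $N\geq3$, let $\Gamma_i$ be the segment which starts at the upper pole and runs in the direction $e_N$ until it first meets $\partial G$. We may assume that it meets $\partial G$ transversally. Put $\Gamma=\bigcup_i\Gamma_i$, and $\Gamma=\emptyset$ if $N=2$.

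If $N\geq3$ and $p>N-1$, we also fix $\beta\in(0,1)$ so close to $1$ that
\begin{equation}
\label{eq:kappa}
\kappa:=\beta\bigl(N-2-(p-1)(1-\beta)\bigr)>0.
\end{equation}
Finally, fix $\delta\in(0,\frac1{20}]$ so that the shells $\{|t_i|\leq3\delta\}$ lie in $G$. If $N\geq3$ and $p>N-1$, in which case $p>2$, we also require $4\Lambda\delta^{p-2}\leq\kappa$.

For small $h>0$ let $X_i\subset S_i$ be a maximal $20h$-separated set containing both poles. For each $x\in X_i$ choose $x'\in S_i$ with $|x'-x|=5h$, and call $B(x',3h)$ an \emph{aperture}. A compact set $K$ is an \emph{$h$-obstacle} if it meets no aperture, $\Omega=G\setminus K$ is smooth and connected, and
\begin{equation}
\label{eq:obstacle}
\bigcup_i\bigcup_{x\in X_i}\overline{B(x,h/2)}\ \subset\ K\ \subset\ \bigcup_i\{|t_i|\leq h\}\cup\{\dist(\cdot,\Gamma)\leq h^2\}.
\end{equation}
We single out two types of $h$-obstacle.
\begin{itemize}
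\item[(I)] $K\subset\bigcup_i\{|t_i|\leq h\}$.
\item[(II)] $N\geq3$, $p>N-1$, and $K\subset\bigcup_i\{|t_i|\leq h\}\cup\{\dist(\cdot,\Gamma)\leq\sigma\}$, where $\sigma=h^{2/\beta}$.
\end{itemize}
We also write $B_i'=B(z_i,R_i-2h)$ and $\Sigma_i=\partial B_i'$.

\begin{lemma}
\label{lem:eigenvalues}
For $1\leq j\leq k$ we have $\lambda_j(G\setminus K)\to\ell_j$ as $h\to0$, uniformly over all $h$-obstacles $K$.
\end{lemma}

\begin{proof}
The first eigenfunctions of $B_1',\dots,B_j'$ have disjoint supports, and the unit sphere in their span has genus $j$. Thus $\lambda_j(G\setminus K)\leq\lambda_1(B_j')\to\ell_j$.

For the lower bound, take any $h$-obstacles $K_h$ along a sequence $h\to0$. A continuous odd map from a set of genus at least $j$ into $\R^{j-1}$ has a zero. So there are $w_h\in W_0^{1,p}(G\setminus K_h)$ with
\[
\|w_h\|_p=1,\qquad\Ray(w_h)\leq\lambda_j(G\setminus K_h)+h,\qquad\int w_h\varphi_i=0\quad(i<j).
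\]
The balls $B(x,25h)$, $x\in X_i$, cover $\{|t_i|<h\}$ with bounded overlap, and $w_h$ vanishes on a fixed fraction of each. Poincar\'e's inequality gives $\int_{\{|t_i|<h\}}|w_h|^p\leq Ch^p$. Therefore
\[
\int_{S_i}|w_h|^p\leq Ch^{-1}\int_{\{|t_i|<h\}}|w_h|^p+Ch^{p-1}\int|\nabla w_h|^p\leq Ch^{p-1}.
\]
Any weak limit $w$ in $W_0^{1,p}(G)$ thus has norm $\|w\|_p=1$ and zero trace on each $S_i$. Its restrictions lie in $W_0^{1,p}(A)$ and $W_0^{1,p}(B_i)$. Where they are nonzero, their quotients exceed $\Lambda$ on $A$ and on $B_i$ for $i<j$, and are at least $\ell_j$ on $B_i$ for $i\geq j$. Hence $\Ray(w)\geq\ell_j$, and lower semicontinuity finishes the proof.
\end{proof}

The main work lies in the following theorem, which is proved in Section~\ref{sec:key}.

\begin{theorem}
\label{th:key}
Let $h$ be sufficiently small, let $K$ be an $h$-obstacle of type (I) or (II), and let $u$ be an eigenfunction on $G\setminus K$ with eigenvalue $\lambda\leq\Lambda$. Then there is $j\in\{1,\dots,k\}$ such that, after a change of sign of $u$ if necessary,
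\begin{itemize}
\item[(a)] $|\lambda-\ell_j|<\eta$;
\item[(b)] $|B_j\cap\{u\leq0\}|<v_0/4$;
\item[(c)] $u>0$ on $\Sigma_i$ for every $i\neq j$.
\end{itemize}
\end{theorem}

These three properties determine the nodal picture.

\begin{lemma}
\label{lem:picture}
Let $h$ be sufficiently small and let $K$ be any $h$-obstacle. If an eigenfunction $u$ on $\Omega=G\setminus K$ satisfies (a)--(c), then $\{x\in\Omega:u(x)\leq0\}$ is a compact subset of $\bigcup_{i<j}B_i'$, and $u$ has exactly $j$ nodal domains.
\end{lemma}

\begin{proof}
Put $\Omega'=\Omega\setminus\bigcup_{i\neq j}\overline{B_i'}$. This set is connected, since $\Omega$ is connected and contains the connected collars $\{-2h<t_i<-h\}$. By (c), a negative nodal domain lies either in $\Omega'$ or in some $B_i'$ with $i\neq j$. By (b),
\[
|\Omega'\cap\{u<0\}|\leq|A|+v_0/4+Ch<v_0,
\]
so Lemma~\ref{lem:small} excludes the first possibility. By (F3) and (c) we get $u>0$ in $\Omega'$. Thus $\Omega'$ and the spheres $\Sigma_i$, $i\neq j$, lie in one positive nodal domain, and every other nodal domain lies in one of the balls $B_i'$, $i\neq j$.

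If $i>j$, then $\lambda<\ell_i$ by (a). So $B_i'$ contains no nodal domain, and $u>0$ there by (F3). If $i<j$, then $\lambda>\lambda_1(B_i')$ for small $h$. By (F1) and (F3), $u$ takes negative values in $B_i'$, so this ball contains a negative nodal domain. It cannot contain a second nodal domain, by Lemma~\ref{lem:star} and $\lambda<\lambda^*(B_i)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $h$ so small that Theorem~\ref{th:key} and Lemma~\ref{lem:picture} apply, and that $|\lambda_j(G\setminus K)-\ell_j|<\eta$ for all $j\leq k$ and all $h$-obstacles $K$. Then $\lambda_1<\dots<\lambda_k<\Lambda$, and the index in (a) for an eigenfunction belonging to $\lambda_j$ must be $j$. It therefore suffices to find an $h$-obstacle for which every eigenfunction with $\lambda\leq\Lambda$ satisfies (a)--(c), and for which $G\setminus K$ is diffeomorphic to a ball if $N\geq3$.

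Let $K_0$ be the union of the closed balls on the left of \eqref{eq:obstacle}. It is an $h$-obstacle of type (I), and this settles the case $N=2$.

Now let $N\geq3$. The sphere $S_i$ remains connected when we remove $K_0$ and the closed apertures. We can therefore link the small balls on $S_i$ into a single chain by disjoint smooth arcs in $S_i$ which avoid the closed apertures. Let $\Gamma'$ be the union of all these arcs with $\Gamma$. For small $\tau>0$, obtain $K_\tau$ by adding a thin tube around $\Gamma'$ to $K_0$ and rounding off the corners, all within distance $\tau$ of $\Gamma'$. Then $K_\tau$ is an $h$-obstacle. It consists of $k$ fingers, each a regular neighbourhood of a tree which meets $\partial G$ at one endpoint. Retracting the fingers shows that $G\setminus K_\tau$ is diffeomorphic to $G$.

If $p>N-1$, then $K_\tau$ is of type (II) for small $\tau$, and we are done.

If $p\leq N-1$, suppose that along a sequence $\tau\to0$ there are eigenfunctions $u_\tau$ on $G\setminus K_\tau$, with $\|u_\tau\|_p=1$ and eigenvalues at most $\Lambda$, for which (a)--(c) fail. Put $\Omega_0=G\setminus K_0$. Along a subsequence the eigenvalues converge, and $u_\tau\to u$ weakly in $W_0^{1,p}(\Omega_0)$, strongly in $L^p$, and in $C^1_{\rm loc}(\Omega_0\setminus\Gamma')$. The set $\Gamma'$ has finite length, so it has zero $p$-capacity and $C_c^\infty(\Omega_0\setminus\Gamma')$ is dense in $W_0^{1,p}(\Omega_0)$ \cite[Chapter~2]{HKM}. Hence $u$ is an eigenfunction on $\Omega_0$, and it satisfies (a)--(c) by Theorem~\ref{th:key}. These properties pass to $u_\tau$ for small $\tau$: the convergence is uniform on each $\Sigma_i$, and it holds almost everywhere in $B_j$. This is a contradiction.
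\end{proof}

\section{The estimate at a sieve}
\label{sec:sieve}

We use the notation of Theorem~\ref{th:sieve}. The first step is a one-sided bound in which the sieve plays no part.

\begin{lemma}
\label{lem:linear}
There is $C_1=C_1(N,p,\Lambda,\delta)$ with the following property. Let $w$ be a subsolution on one of the half-shells $\{0\leq\pm t\leq\delta\}$, with $w\leq m$ on this half-shell and $w\leq b$ on $S$. Then $w\leq b+C_1m|t|$ on the half-shell.
\end{lemma}

\begin{proof}
Let $g(s)=1-e^{-\mu s}$, where $(p-1)\mu=1+4(N-1)$. Since $|x-z|\geq\frac14$ on the shell,
\[
-\Delta_p\,g(|t|)\geq g'(|t|)^{p-1}\Bigl((p-1)\mu-\frac{N-1}{|x-z|}\Bigr)\geq g'(\delta)^{p-1}
\]
for $0<|t|<\delta$. Choose $L$ with $Lg(\delta)\geq1$ and $(Lg'(\delta))^{p-1}\geq\Lambda$. As $-\Delta_pw\leq\Lambda m^{p-1}$, comparison gives $w\leq b+Lm\,g(|t|)\leq b+L\mu m|t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sieve}]
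Let $m=\sup w$, which we may assume positive, and let $b=w(x_0)=\max_Sw$. By Lemma~\ref{lem:linear} it is enough to prove $b\leq Cmh$. The same lemma shows that
\[
v=b+(100C_1+1)mh-w
\]
satisfies $v\geq mh$ in $B(x_0,100h)$. In this ball,
\[
-\Delta_pv\geq-\Lambda m^{p-1}\geq-\Lambda h^{1-p}v^{p-1}.
\]
So (F3) applies with $r=25h$ and with constants independent of $h$. The ball $B(x_0,25h)$ contains a ball of radius $h/2$ on which $w=0$, and there $v\geq b$. It follows that $b\leq Cv(x_0)=C(100C_1+1)mh$.
\end{proof}

\section{Proof of Theorem~\ref{th:key}}
\label{sec:key}

Take a sequence $h\to0$, $h$-obstacles $K$ of one of the two types, and eigenfunctions $u$ on $\Omega=G\setminus K$ with $\|u\|_p=1$ and eigenvalues $\lambda\leq\Lambda$. We suppress the sequence index. It suffices to show that (a)--(c) hold along a subsequence, so we pass to subsequences freely and assume that $\lambda\to\lambda_\infty$. Positive constants $c$ and $C$ are independent of the index, and all statements are meant for small $h$.

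\begin{lemma}
\label{lem:limit}
Fix $i$, and let $w$ be a sequence of constant multiples of $u$ such that $\sup_{B_i}|w|$ is bounded and $\max_{S_i}|w|\to0$. Then a subsequence converges uniformly on $\overline{B_i}$ to a multiple of $\varphi_i$. This multiple is zero unless $\lambda_\infty=\ell_i$.
\end{lemma}

\begin{proof}
By (F2), a subsequence converges in $C^1_{\rm loc}(B_i)$ to a solution $w_\infty$ of the equation with eigenvalue $\lambda_\infty$. Lemma~\ref{lem:linear} gives $|w|\leq o(1)+C|t_i|$ in $B_i$. So the convergence is uniform, and $w_\infty=0$ on $S_i$. For $s>0$ the function $(|w_\infty|-s)^+\operatorname{sgn}w_\infty$ has compact support in $B_i$. Testing the equation with it bounds its gradient in $L^p$ independently of $s$. Letting $s\to0$, we get $w_\infty\in W_0^{1,p}(B_i)$. As $\lambda_\infty\leq\Lambda<\lambda^*(B_i)$, the claim follows from Lemma~\ref{lem:star}.
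\end{proof}

We have $|u|\leq C$ by (F2), so Theorem~\ref{th:sieve} gives $|u|\leq Ch$ on every $S_i$. Lemma~\ref{lem:small} then yields
\begin{equation}
\label{eq:A}
|u|\leq Ch\qquad\text{in }A.
\end{equation}
Since $\|u\|_p=1$ and the $\ell_i$ are distinct, Lemma~\ref{lem:limit} shows that $\lambda_\infty=\ell_j$ for exactly one $j$. It also shows that, after a change of sign, $u\to\varphi_j$ uniformly on $B_j$. This proves (a) and (b).

To prove (c) we first bound the negative part of $u$ on the set
\[
O=\{x\in G:t_i(x)>-4h\text{ for all }i\neq j\}.
\]

\begin{lemma}
\label{lem:upper}
We have $u^-\leq Ch^3$ in $O$.
\end{lemma}

\begin{proof}
Let $i\neq j$ and $m_i=\sup_{B_i}|u|$. Then $m_i\leq C\max_{S_i}|u|$. Indeed, otherwise a subsequence of $u/m_i$ would satisfy the hypotheses of Lemma~\ref{lem:limit} and have a nonzero limit, although $\lambda_\infty\neq\ell_i$. By Theorem~\ref{th:sieve} and \eqref{eq:A}, $m_i\leq Ch(m_i+h)$. Hence
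\[
m_i\leq Ch^2\qquad(i\neq j).
\]
Now let $U=G\setminus\bigcup_{i\neq j}\overline{B_i}$ and $m=\sup_Uu^-$. By (b), $|U\cap\{u<0\}|\leq|A|+v_0/4<v_0$. Lemma~\ref{lem:small} and Theorem~\ref{th:sieve}, applied to $u^-$, give
\[
m\leq2\max_{i\neq j}\max_{S_i}u^-\leq Ch(m+h^2),
\]
so that $m\leq Ch^3$. A further application of Theorem~\ref{th:sieve} gives $u^-\leq Ch(m+h^2)\leq Ch^3$ on $\{|t_i|\leq4h\}$ for $i\neq j$.
\end{proof}

Choose $C_0\geq1$ such that $u\geq-\varepsilon$ in $O$, where $\varepsilon=C_0h^3$, and put
\[
v=u+2\varepsilon.
\]
Then $v\geq\varepsilon$ and $|u|\leq v$ in $O$. Consequently
\begin{equation}
\label{eq:v}
-\Delta_pv=Vv^{p-1}\quad\text{in }\Omega\cap O,\qquad|V|\leq\Lambda.
\end{equation}
In $\Omega\cap O$ we may thus compare $v$ with barriers and apply Harnack's inequality to it. In particular, $v$ has comparable values at the two ends of any path of length $O(h)$ whose open $h$-neighbourhood lies in $\Omega\cap O$. We use three kinds of such paths:
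\begin{itemize}
\item the normal segment $\{|t_i|\leq2h\}$ through the centre $x'$ of an aperture;
\item paths on $\Sigma_i=\{t_i=-2h\}$;
\item paths on $\{t_i=2h\}$ which stay at a fixed positive distance from $\Gamma$.
\end{itemize}
Every point of $\{t_i=\pm2h\}$ is within $O(h)$ of an end of a segment of the first kind.

Let $\Gamma^*=\emptyset$ for type (I) and $\Gamma^*=\Gamma$ for type (II). In both cases $A\setminus\Gamma^*$ is connected.

\begin{lemma}
\label{lem:out}
For each compact set $E\subset A\setminus\Gamma^*$ there is $c>0$ such that $v\geq ch$ on $E$.
\end{lemma}

\begin{proof}
Since $u\to\varphi_j$, we have $v\geq c$ on $\{t_j=-\delta\}$. The first barrier in \eqref{eq:hopf}, on the shell $\{-\delta<t_j<-h\}$, gives $v\geq ch$ on $\Sigma_j$.

Let $y_0=z_j+(R_j-\delta)e_1$. The ball $B(y_0,4\delta)$ is at a positive distance from $\Gamma$. Passing through the apertures, we obtain
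\[
v\geq ch\qquad\text{on }\{t_j=2h\}\cap\overline{B(y_0,3\delta)}.
\]
On the set $\{t_j>2h\}\cap B(y_0,3\delta)$ we have $\delta<|x-y_0|<3\delta$. There we compare $v$ with a multiple of $e^{-\mu|x-y_0|}-e^{-3\mu\delta}$. This gives $v\geq ch$ at the fixed point $y_0+2\delta e_1\in A\setminus\Gamma^*$.

Every compact subset of $A\setminus\Gamma^*$ lies in $\Omega\cap O$ for small $h$. A chain of balls independent of $h$, together with (F3), completes the proof.
\end{proof}

\begin{lemma}
\label{lem:in}
Let $i\neq j$, and let $y$ be the point of $\{t_i=2h\}$ on the normal through the centre of an aperture of $S_i$. Then $v(y)\geq ch^2$ for type (I), and $v(y)\geq ch^{2+\beta}$ for type (II). The constant $c$ does not depend on the aperture.
\end{lemma}

\begin{proof}
For type (I), Lemma~\ref{lem:out} gives $v\geq ch$ on $\{t_i=\delta\}$. The second barrier in \eqref{eq:hopf} then gives $v\geq ch(t_i-h)$ on $\{h<t_i<\delta\}$, which is enough.

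For type (II), let $\rho$ be the distance to the line through the poles of $S_i$. The set $\{h<t_i<3\delta,\ \rho>\sigma\}$ lies in $\Omega\cap O$. On the remaining part of this shell we have
\begin{equation}
\label{eq:axis}
h\rho^\beta\leq h\sigma^\beta=h^3\leq v\qquad(\rho\leq\sigma).
\end{equation}
Write $\Delta_p\psi=|\nabla\psi|^{p-2}L_e(D^2\psi)$, where $e=\nabla\psi/|\nabla\psi|$ and
\[
L_e(H)=\operatorname{tr}H+(p-2)He\cdot e.
\]
Recall that $p>2$. The matrix $D^2\rho$ is nonnegative with trace $(N-2)/\rho$. So, for every unit vector $e$ and with $\kappa$ as in \eqref{eq:kappa},
\begin{equation}
\label{eq:L}
L_e(D^2\rho^\beta)\geq\kappa\rho^{\beta-2}.
\end{equation}

We first show that
\begin{equation}
\label{eq:top}
v\geq ch\rho^\beta\qquad\text{on }\{t_i=\delta\}.
\end{equation}
Fix a small $\rho_0\in(0,1)$. At points with $\rho\geq\rho_0$ the bound follows from Lemma~\ref{lem:out}, and at points with $\rho\leq\sigma$ from \eqref{eq:axis}. Let $\xi\in\{t_i=\delta\}$ with $\sigma<\rho(\xi)<\rho_0$, and consider
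\[
\psi_1=\rho^\beta-M(x_N-\xi_N)^2,\quad M=4\rho_0^\beta\delta^{-2},\qquad\text{on }Z=\{\sigma<\rho<\rho_0,\ |x_N-\xi_N|<\delta/2\}.
\]
If $\rho_0$ is small, then $Z\subset\{\delta/4<t_i<2\delta\}$. Moreover $\psi_1\leq1$ and $|\nabla\psi_1|\geq\beta$ in $Z$, and \eqref{eq:L} gives
\[
\Delta_p\psi_1\geq\beta^{p-2}\bigl(\kappa\rho^{\beta-2}-2M(p-1)\bigr)\geq\Lambda
\]
for small $\rho_0$. So $\psi_1$ is a barrier. We have $ch\psi_1\leq v$ on $\partial Z$: on the two flat ends because $\psi_1\leq0$, on $\{\rho=\sigma\}$ by \eqref{eq:axis}, and on $\{\rho=\rho_0\}$ by Lemma~\ref{lem:out}, with $c$ independent of $\xi$. Evaluating at $\xi$ proves \eqref{eq:top}.

Next put $s=t_i-h$ and consider $\psi_2=s\rho^\beta$ on $\{h<t_i<\delta,\ \rho>\sigma\}$. We have
\[
D^2\psi_2=\rho^\beta D^2s+sD^2\rho^\beta+\nabla s\otimes\nabla\rho^\beta+\nabla\rho^\beta\otimes\nabla s.
\]
Here $D^2s\geq0$ and $\nabla s\cdot\nabla\rho\geq0$. It follows that $|\nabla\psi_2|\geq\rho^\beta$, and that $e=\nabla\psi_2/|\nabla\psi_2|$ has nonnegative scalar product with both $\nabla s$ and $\nabla\rho$. Thus all terms other than $sD^2\rho^\beta$ contribute nonnegatively to $L_e$. By \eqref{eq:L},
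\[
\Delta_p\psi_2\geq\kappa s\rho^{\beta(p-1)-2}\geq\Lambda\psi_2^{p-1},
\]
where we used $\rho\leq2$ and $4\Lambda s^{p-2}\leq4\Lambda\delta^{p-2}\leq\kappa$. So $\psi_2$ is a barrier. It vanishes on $\{t_i=h\}$, and \eqref{eq:axis} and \eqref{eq:top} give $ch\psi_2\leq v$ on the rest of the boundary. Hence $v\geq chs\rho^\beta$ in this region.

The centre of an aperture is at least $5h$ from both poles, so $\rho(y)\geq5h/\sqrt2$. Since $s(y)=h$, we obtain $v(y)\geq ch^{2+\beta}$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:key}. Put $\theta=2$ for type (I) and $\theta=2+\beta$ for type (II), so that $\theta<3$ in both cases. Let $i\neq j$. Starting from the points in Lemma~\ref{lem:in}, we pass through the apertures and then along $\Sigma_i$. This gives $v\geq ch^\theta$ on all of $\Sigma_i$. Therefore
\[
u\geq ch^\theta-2C_0h^3>0\qquad\text{on }\Sigma_i
\]
for small $h$, which is (c). \qed

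\end{document}
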